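\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bild}{Im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cj}[1]{{}^{\sigma}\!#1}

\begin{document}

\title[The ghost number of a $2$-group]{Jennings weights determine the ghost number of a $2$-group asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the ghost number of the group algebra of a finite $2$-group, with a power-saving error term that is uniform over all such groups. The generating number obeys the same formula, so the equality of these two numbers conjectured by Christensen and Wang holds asymptotically for $2$-groups.
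\end{abstract}

\maketitle

\section{Introduction}
\noindent
Freyd's generating hypothesis~\cite{Freyd} predicts that stable homotopy groups detect all maps between finite spectra. Its analogue in modular representation theory usually fails, and one would like to know by how much. Let $G \neq 1$ be a finite $p$-group and $k$ a field of characteristic~$p$. A map of $kG$-modules is a \emph{ghost} if it induces zero on Tate cohomology. The \emph{ghost number} $\gn(kG)$ of Chebolu, Christensen and Min\'a\v{c}~\cite{CCM} is the least~$m$ such that every composite of $m$ ghosts between finitely generated modules is stably trivial. If only the first module is required to be finitely generated, then one obtains the \emph{generating number} $\gen(kG)$ of~\cite{CW}.

Published values of the ghost number are confined to special families, such as cyclic groups~\cite{CCM}, dihedral $2$-groups and some abelian groups of rank two~\cite{CW}, $2$-groups with a direct factor of order two~\cite{AG:bounds}, and the quaternion group~$Q_8$~\cite{AG:Q8}. For general~$G$, let $t = t(G)$ be the nilpotency index of the radical $J$ of~$kG$. Christensen and Wang~\cite{CW} proved that
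\begin{equation}
\label{eq:CW}
t/2 \leq \gn(kG) \leq \gen(kG) < t
\end{equation}
for $p=2$, and the same with $t/3$ on the left for odd~$p$. They asked for a description of these numbers in terms of other invariants, and conjectured that the two are always equal \cite[\S1]{CW}. We settle both problems to leading order for all $2$-groups.

Let $D_i = G \cap (1+J^i)$ be the Jennings series of~$G$. The \emph{weight} $\wt(g)$ of an element $g \neq 1$ is the largest $i$ with $g \in D_i$. For a subgroup~$H$ set
\[
s(H) = (p-1) \sum_{i \geq 1} \log_p \lvert H \cap D_i \rvert \, ,
\]
so that $t = s(G)+1$ by Jennings' Theorem. Let $w = w(G)$ be the least weight of a non-identity element which lies in some normal elementary abelian subgroup. For $p=2$ define
\[
\beta = \beta(G) = 2 \max_{B,\sigma} \bigl( s(B) - s(B^-_\sigma) \bigr) \, ,
\]
where $B$ runs over the abelian normal subgroups of~$G$, $\sigma$ runs over the involutions in $G \setminus B$, and $B^-_\sigma$ consists of the elements of~$B$ which $\sigma$ inverts.

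\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G \neq 1$ be a finite $2$-group and $k$ a field of characteristic two, and put $\gamma = \max \{ t - w, \, \beta \}$. Then
\[
\gamma - C t^{15/16} \leq \gn(kG) \leq \gen(kG) \leq \gamma + C t^{15/16} \, .
\]
In particular, $\gn(kG)/\gamma$ and $\gen(kG)/\gn(kG)$ tend to~$1$ as $\lvert G \rvert \rightarrow \infty$.
\end{theorem}

\noindent
Non-central involutions affect both terms of~$\gamma$. The central product of $D_8$ with a large cyclic group has $w=1$, so its ghost number is asymptotic to~$t$, although the lower bound which \cite{CW} derives from the centre is only about~$t/2$. Example~\ref{ex:space} shows that the term $\beta$ cannot be omitted.

The lower bound involving~$w$ has a counterpart at every prime, though for odd~$p$ we do not obtain a formula covering all groups.

\begin{theorem}
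\label{thm:allp}
For every prime $p$ there is a constant $C_p$ such that
\[
\gn(kG) \geq t - (p-1)w - C_p t^{5/6}
\]
for all finite $p$-groups $G \neq 1$. In particular, if $G$ has a normal elementary abelian subgroup of rank~$r$ then $\gn(kG) \geq (1 - 1/r)t - C_p t^{5/6}$.
\end{theorem}

\noindent
Section~\ref{sect:traces} expresses stable non-triviality as the non-vanishing of the trace of a matrix whose square is zero. Section~\ref{sect:Jennings} collects what we need about the Jennings series. In Section~\ref{sect:ghosts} we obtain the lower bounds by perturbing the periodic resolution attached to a central element of order~$p$. Section~\ref{sect:lift} contains the upper bound. There we lift the matrix along a squaring map $D_j \rightarrow D_{2j}$. The group itself need not lift, so we work in a non-associative algebra, whose associators are too small to affect the calculation. Squaring the trace leaves one term for each involution of~$G/D_{2j}$, and Lemma~\ref{lem:key} shows that these terms vanish once the number of ghosts exceeds~$\gamma$ by a small margin.

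\section{Ghost maps and traces}
\label{sect:traces}

\begin{notn}
Write $R = kG$, $\lvert G \rvert = p^n$ and $s = s(G)$. Modules are right modules, and maps between finitely generated free modules are matrices over~$R$. Let $\lambda \colon R \rightarrow k$ take the coefficient of the identity, and put $T(X) = \lambda(\tr X)$ for a square matrix~$X$. Then $T(XY) = T(YX)$, and $T(XY)$ is a perfect pairing between $\Hom(P,Q)$ and $\Hom(Q,P)$ for finitely generated free modules $P,Q$.
\end{notn}

\noindent
The first lemma is a matrix form of Auslander--Reiten duality.

\begin{lemma}
\label{lem:trace}
Let $d \colon P \rightarrow Q$, $d' \colon P' \rightarrow Q'$ and $f \colon Q \rightarrow Q'$ be maps of finitely generated free modules with $f(\Bild d) \subseteq \Bild d'$. The induced map $\coker d \rightarrow \coker d'$ is stably non-trivial if and only if there is an $h \colon Q' \rightarrow P$ with $dhd' = 0$ and $T(dhf) \neq 0$.
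\end{lemma}

\begin{proof}
The induced map is stably trivial exactly when it lifts to~$Q'$. This means that $f \in U + V$, where $U = \{ u \colon Q \rightarrow Q' \mid ud = 0 \}$ and $V = d' \Hom(Q,P')$. In $\Hom(Q',Q)$, the annihilator of~$U$ is $d \Hom(Q',P)$ and that of~$V$ is $\{ x \mid xd' = 0\}$. So the annihilator of $U+V$ consists of the maps $dh$ with $dhd'=0$.
\end{proof}

\noindent
Tate cohomology may be computed by applying $- \otimes_R k$ to a complete resolution. Hence a chain map of complete resolutions whose image lies in the radical induces a ghost. For minimal complete resolutions the converse holds as well, since then $- \otimes_R k$ kills the differentials.

\begin{lemma}
\label{lem:data}
Suppose that $\gen(kG) > m \geq 1$. Then there are finite matrices $d_0,\ldots,d_m,h$ over~$R$ and $f_1,\ldots,f_m,g_1,\ldots,g_m$ over~$J$ such that
\[
f_i d_{i-1} = d_i g_i \, , \qquad d_0 h d_m = 0 \, , \qquad T(d_0 h f_m \cdots f_1) \neq 0 \, .
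\]
\end{lemma}

\begin{proof}
Take a stably non-trivial composite of ghosts $M_0 \rightarrow \cdots \rightarrow M_m$ between projective-free modules, with $M_0$ finitely generated. Let $d_i \colon P_i \rightarrow Q_i$ be a minimal free presentation of~$M_i$. The ghosts lift to maps $f_i \colon Q_{i-1} \rightarrow Q_i$ and $g_i \colon P_{i-1} \rightarrow P_i$ with image in the radical. For $i = 1,\ldots,m$ in turn, replace $P_i$ by a finitely generated free summand containing $g_i(P_{i-1})$, and then replace $Q_i$ by one containing $f_i(Q_{i-1}) + d_i(P_i)$. The original composite factors through the new map $M_0 \rightarrow \coker d_m$, which is therefore stably non-trivial. Now apply Lemma~\ref{lem:trace}.
\end{proof}

\begin{lemma}
\label{lem:field}
If $K/k$ is a finite separable extension then $\gn(KG) \leq \gn(kG)$.
\end{lemma}

\begin{proof}
Restriction of scalars does not change Tate cohomology, so it preserves ghosts. If a map $f$ of $KG$-modules is stably trivial over~$kG$, then $K \otimes_k f$ is stably trivial over~$KG$. By separability, $f$ is a direct summand of this map.
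\end{proof}

\section{Jennings' Theorem}
\label{sect:Jennings}

\noindent
A \emph{Jennings basis} of a subgroup~$H$ is a sequence of elements of~$H$, in order of non-decreasing weight, such that for each $i$ those of weight~$i$ map to a basis of $(H \cap D_i)/(H \cap D_{i+1})$. Let $G = \Gamma_1 \geq \Gamma_2 \geq \cdots$ be the lower central series. For the following theorem see \cite{Jennings} and \cite[Chapters 11 and~12]{DDMS}.

\begin{theorem}[Jennings, Lazard]
\label{thm:Jennings}
\mbox{}
\begin{enumerate}
\item
$[D_i,D_j] \leq D_{i+j}$, $D_i^p \leq D_{pi}$ and $D_m = \prod_{ip^l \geq m} \Gamma_i^{p^l}$.
\item
If $g_1,\ldots,g_n$ is a Jennings basis of~$G$, then the monomials $\prod_i (g_i-1)^{e_i}$ with $0 \leq e_i < p$ and $\sum_i e_i \wt(g_i) \geq m$ form a basis of~$J^m$.
\end{enumerate}
\end{theorem}

\noindent
Write $\widehat{H} \in R$ for the sum of the elements of~$H$. If $h_1,\ldots,h_r$ is a Jennings basis of~$H$, then each element of $H$ is uniquely of the form $\prod_i h_i^{e_i}$ with $0 \leq e_i < p$. So
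\begin{equation}
\label{eq:sum}
s(H) = (p-1) \sum_i \wt(h_i) \quad \text{and} \quad \widehat{H} = \prod_i (h_i - 1)^{p-1} \in J^{s(H)} \, .
\end{equation}
Call an element $h \neq 1$ \emph{$j$-regular} if $h = g^{p^l}$ with $j \leq \wt(g) < pj$ and $\wt(h) = p^l \wt(g)$. In this case $h-1 = (g-1)^{p^l}$ splits into factors of weight less than~$pj$ without loss of total weight.

\begin{lemma}
\label{lem:powers}
There is a positive integer $c \leq \min \{ n, \sqrt{2s} \}$ such that:
\begin{enumerate}
\item
Each $D_m$ is generated by the elements $g^{p^l}$ with $g \in D_i$, $i \leq c$ and $ip^l \geq m$.
\item
If $m \geq c$ then $D_{pm} = D_m^p$. If $m > c$ and $p \nmid m$ then $D_m = D_{m+1}$.
\item
If $m \geq j \geq c$ then the $j$-regular elements of weight~$m$ span $D_m/D_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be least with $\Gamma_{c+1} \leq D_{c+2}$. Then $D_i \neq D_{i+1}$ for $i \leq c$, so $c \leq n$ and $c(c+1)/2 \leq s$. Also $\Gamma_i \leq D_{i+1}$ for all $i > c$, so the factors of $D_m = \prod \Gamma_i^{p^l}$ with $i>c$ lie in~$D_{m+1}$. Part~(1) follows by downward induction on~$m$. Part~(2) holds because $ip^l > c$ forces $l \geq 1$. Finally, a generator $g^{p^l}$ as in~(1) which is not in $D_{m+1}$ has $ip^l = m$. The elements $g,g^p,\ldots,g^{p^l}$ then have weights $i,ip,\ldots,m$, and one of these numbers lies in $[j,pj)$. This proves~(3).
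\end{proof}

\begin{lemma}
\label{lem:abelian}
If $p=2$ and $j \geq n \sqrt{t}$, then $D_j$ is abelian.
\end{lemma}

\begin{proof}
As $D_t = 1$, we may assume that $n \leq \sqrt{t}$. Choose $e$ with $n \leq 2^e < 2n$, and let $g \in G$. Each $D_i/D_{2i}$ is elementary abelian of rank at most~$n$, so $g^{2^e}$ centralises it. Using $[h,x^2] = [h,x]^2 [[h,x],x]$ and induction on~$l$, we obtain
\[
[D_i, g^{2^l}] \leq D_{2^{l-e+1} i} \qquad \text{for all $i$ and all $l \geq e$.}
\]
By Lemma~\ref{lem:powers}, $D_j$ is generated by elements $g^{2^l}$ with $2^l \geq j/n \geq n$. For these we have $l \geq e$ and $2^{l-e+1} j \geq j^2/n^2 \geq t$, so they centralise~$D_j$.
\end{proof}

\section{Constructing ghosts}
\label{sect:ghosts}

\noindent
Christensen and Wang~\cite{CW} produce ghosts by multiplication on modules induced from a cyclic normal subgroup. The following perturbation of their construction lets us use non-central elements of order~$p$.

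\begin{proposition}
\label{prop:ghosts}
Let $y \in G$ have order~$p$. Suppose that $\theta_1,\ldots,\theta_u \in R$ commute with~$y$, that $\theta_l \in J^{a_l}$ with $1 \leq a_l \leq a$, and that
\[
\lambda \bigl( (y-1)^{p-1} \theta_1 \cdots \theta_u \bigr) \neq 0 \, .
\]
Then $\gn(kG) \geq a_1 + \cdots + a_u - (p-1)a$.
\end{proposition}

\begin{proof}
We may assume that the claimed bound is at least two. Put $m = \sum_l a_l$. If $p$ divides~$m$, then we reduce $m$ by one: either lower some $a_l \geq 2$, or, if all $a_l=1$, treat $\theta_1\theta_2$ as a single factor in~$J$. So we may assume that $p \nmid m$ and $m > (p-1)a$, provided that we prove $\gn(kG) > m - (p-1)a$.

An element of $J^{a_l}$ is a product of $a_l$ rectangular matrices over~$J$. Factorising each $\theta_l$ in this way, we obtain an $m$-periodic sequence of free modules $V_i$ ($i \in \mathbb{Z}$) and maps $V_i \rightarrow V_{i+1}$ with entries in~$J$. Certain indices~$v$ are \emph{marked}, and have $V_v = R$. Consecutive marked indices are at most $a$ apart, the composite between them is one of the~$\theta_l$, and the composite $V_v \rightarrow V_{v+m}$ is a cyclic permutation of $\theta_1 \cdots \theta_u$. For $i \leq i'$ write $F_{i',i} \colon V_i \rightarrow V_{i'}$ for the composite.

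Let $V = \bigoplus_{i \in \mathbb{Z}/m} V_i$. Define endomorphisms $F$ and $Y$ of~$V$ by
\[
F \vert_{V_i} = F_{i+1,i} \, , \qquad Y \vert_{V_i} = F_{i+a,v} \, (y-1) \, F_{v,i} \, ,
\]
where $v \in [i,i+a]$ is marked. The choice of~$v$ does not matter, as $y$ commutes with the~$\theta_l$. Since a marked index in $[i+1,i+a]$ serves for both $i$ and $i+1$, we have $FY = YF$. Moreover $Y^r \vert_{V_i} = F_{i+ra,v} (y-1)^r F_{v,i}$ for $r \geq 1$, and so $Y^p = 0$.

Choose a central element $z \in G$ of order~$p$, and for $\epsilon \in k$ put
\[
X = (z-1) + \epsilon Y \, .
\]
Then $X^p = 0$. For $\epsilon = 0$ the $k$-linear map $X^{p-1}$ has the largest possible rank, namely $(\dim V)/p$. So the same is true for all but finitely many~$\epsilon$. By Lemma~\ref{lem:field} we may enlarge~$k$ if it is finite, and so assume that this holds for some $\epsilon \neq 0$. Then $V$ is free over $k[X]/(X^p)$, and the complex
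\[
\cdots \longrightarrow V \xrightarrow{\;X\;} V \xrightarrow{X^{p-1}} V \xrightarrow{\;X\;} V \longrightarrow \cdots
\]
is a complete resolution of $M = \coker X^{p-1}$. As $F$ is a chain map with entries in~$J$, it induces a ghost $M \rightarrow M$.

Put $f = F^{m-(p-1)a}$. The map $Y^r f$ shifts indices by $m - (p-1-r)a$, so its diagonal blocks vanish for $0 \leq r < p-1$. For $r = p-1$, all $m$ diagonal blocks have the same value under~$T$. Hence
\[
T(X^{p-1} f) = \epsilon^{p-1} m \, \lambda \bigl( (y-1)^{p-1} \theta_1 \cdots \theta_u \bigr) \neq 0 \, .
\]
By Lemma~\ref{lem:trace} with $d = d' = X^{p-1}$ and $h = 1$, the map which $f$ induces on~$M$ is stably non-trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
Put $W = \max \{ w, \lceil s^{5/6} \rceil \}$, and let $E$ be minimal among the normal elementary abelian subgroups not contained in~$D_{W+1}$. Then $E \cap D_{W+1}$ has index~$p$ in~$E$, so the rank $e$ of~$E$ satisfies $e \leq 1 + s/W \leq 2s^{1/6}$. Pick $y \in E \setminus D_{W+1}$, and put $H = C_G(y)$ and $j = ec$.

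If $p^l \geq e$ then every $p^l$th power centralises~$E$. So $D_j \leq H$ by Lemma~\ref{lem:powers}. As $\lvert G : H \rvert \leq p^e$, it follows that $s(H) \geq s - (p-1)ej$. Choose a Jennings basis of~$H$ which contains~$y$, and whose other members of weight at least~$j$ are $j$-regular. Then \eqref{eq:sum} expresses $\widehat{H}$ as $(y-1)^{p-1}$ times a product of factors $g-1$ with $g \in H$ and $\wt(g) < pj$. These weights add up to $s(H) - (p-1)\wt(y)$. Since $\lambda(\widehat{H}) = 1$, Proposition~\ref{prop:ghosts} gives
\[
\gn(kG) \geq s - (p-1)(W + ej + pj) \, .
\]
As $ej = e^2 c \leq 4\sqrt{2} \, s^{5/6}$, the first claim follows. For the second, note that a normal elementary abelian subgroup of rank~$r$ forces $(p-1)rw \leq s$.
\end{proof}

\begin{notn}
For the rest of the paper $p=2$. Put $j = \lceil n \sqrt{t} \, \rceil \geq c$ and $A = D_j$, which is abelian by Lemma~\ref{lem:abelian}. Write $\cj{x} = \sigma x \sigma^{-1}$. If $B$ is an abelian normal subgroup centralised by~$\sigma^2$, then $\nu(b) = b \, \cj{b}$ defines an endomorphism $\nu$ of~$B$ with kernel $B^- = B^-_\sigma$.
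\end{notn}

\begin{lemma}
\label{lem:norm}
For such $B$ and $\sigma$, and for $x \in kB$, we have
\begin{enumerate}
\item
$\lambda(x \, \cj{x}) = \lambda(x \widehat{B^-})^2$.
\item
$\lambda(x \, \cj{x} \, \eta) = 0$ for every $\eta \in B \setminus \nu(B)$ which is fixed by~$\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x = \sum_b x_b b$ and let $\eta \in B$ be fixed by~$\sigma$. Then $\lambda(x \, \cj{x} \, \eta)$ is the sum of $x_b x_{b'}$ over the pairs with $b \, \cj{b'} \eta = 1$. This condition is symmetric in $b$ and~$b'$, so the terms with $b \neq b'$ cancel. What remains is the square of $\sum_{\nu(b)\eta = 1} x_b$.
\end{proof}

\begin{proposition}
\label{prop:beta}
We have $\beta \leq s$. If $\beta > s-w$, then $\gn(kG) \geq \beta - 2jn - 4j$.
\end{proposition}

\begin{proof}
Let $B$ be an abelian normal subgroup and $\sigma \notin B$ an involution. Extend a Jennings basis of~$B^-$ to one of~$B$ by adjoining $b_1,\ldots,b_r$, and put $x = \prod_i (1+b_i)$. Then $\sum_i \wt(b_i) = s(B) - s(B^-)$ and $x \widehat{B^-} = \widehat{B}$. Since $\sigma \notin B$, Lemma~\ref{lem:norm} gives
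\begin{equation}
\label{eq:nonzero}
\lambda \bigl( (1+\sigma) \, x \, \cj{x} \bigr) = \lambda(x \, \cj{x}) = 1 \, .
\end{equation}
Now choose $B$ and $\sigma$ to attain~$\beta$. Then \eqref{eq:nonzero} shows that $\beta + \wt(\sigma) \leq s$.

Suppose that $\beta > s-w$. Then $\wt(\sigma) < w$. The involutions of $A$ generate a normal elementary abelian subgroup, so $\sigma \notin A$. We have
\[
s(B) - s(B^-) = \sum_{i \geq 1} \log_2 \lvert \nu(B \cap D_i) \rvert \, ,
\]
and likewise for~$A$. Since $B \cap D_i \leq A \cap D_i$ for $i \geq j$, it follows that $s(A) - s(A^-) \geq \beta/2 - jn$. Repeat the construction of~$x$ with $A$ in place of~$B$, choosing the $b_i$ to be $j$-regular. Then $x \, \cj{x}$ is a product of factors $(1+g)(1+\cj{g}) \in J^{2\wt(g)}$ with $g \in A$ and $\wt(g) < 2j$. These factors commute with~$\sigma$, and the numbers $2\wt(g)$ add up to $2(s(A) - s(A^-))$. By~\eqref{eq:nonzero}, Proposition~\ref{prop:ghosts} applies with $y = \sigma$ and $a = 4j$.
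\end{proof}

\begin{example}
\label{ex:space}
Let $\zeta$ be a primitive eighth root of unity, let $e \geq 3$, and put $q = 2^{e-2}$. Let $G$ be the semidirect product of $B = \mathbb{Z}[\zeta]/(2^e)$ with the dihedral group of order~$16$ generated by complex conjugation and multiplication by~$\zeta$. The elements $(1-\zeta)^i$ with $0 \leq i < 4e$ form a Jennings basis of~$B$. Their weights start with $1,2,3,4$ and then obey $w_i = \max \{ w_{i-1}+1, 2w_{i-4} \}$, giving
\[
1,2,3,4; \quad 5,6,7,8; \quad 10,12,14,16; \quad \ldots ; \quad 5q,6q,7q,8q \, .
\]
The dihedral group contributes the weights $1,1,2,4$, so $t = 52q-7$. A normal subgroup not contained in~$B$ has an element acting as~$-1$. It therefore contains~$2B$, and is non-abelian. Hence $w = 5q$ and $t-w = 47q-7$.

The involution $\sigma \colon x \mapsto \zeta \bar{x}$ permutes the basis $\zeta^{-1},1,\zeta,\zeta^2$ freely. So $B^-$ is the image of $(1-\sigma)\mathbb{Z}[\zeta] = (1-\zeta)\mathbb{Z}[\sqrt{2}]$, and accounts for exactly the $w_i$ with $i$ odd. Thus $\beta \geq 48q-16$, which exceeds $t-w$ by a positive proportion of~$t$ when $e$ is large.
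\end{example}

\section{Lifting along the squaring map}
\label{sect:lift}

\noindent
Put $N = D_{2j}$ and $E = \{ a \in A \mid a^2 = 1 \}$. As $E$ is normal and elementary abelian, $E \leq D_w$. For real~$\alpha$ write $D_\alpha = D_{\lceil \alpha \rceil}$. Since $A$ is abelian, Lemma~\ref{lem:powers}\,(2) says that
\begin{equation}
\label{eq:onto}
\text{squaring maps $D_\alpha$ onto $D_{2\alpha}$ for all $\alpha \geq j$.}
\end{equation}
Square roots in $A$ are unique up to~$E$, so it follows that
\begin{equation}
\label{eq:root}
\text{if $a \in A$, $a^2 \in D_{2\alpha}$ and $j \leq \alpha \leq w$, then $a \in D_\alpha$.}
\end{equation}

\begin{lemma}
\label{lem:key}
Suppose that $w \geq 4j$, and let $\mu$ be an integer with $2\mu \geq \gamma + 4jn$. Let $\sigma \in G \setminus N$ and $v \in A$ satisfy $\sigma^2 = v^2$. Then $\lambda(x \, \cj{x} \, v) = 0$ for all $x \in kA \cap J^\mu$.
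\end{lemma}

\begin{proof}
Since $\gamma \geq t-w$ we have $J^{2\mu+w-4j} = 0$. In particular,
\begin{equation}
\label{eq:absorb}
\xi \eta = \xi \qquad \text{for all $\xi \in J^{2\mu-4j}$ and $\eta \in E$.}
\end{equation}
Note that $\sigma^2$ centralises~$A$, and that $\cj{v} \in vE$.
\medskip

\noindent
\emph{Case 1}: $v \notin \nu(A) N$. As $A/N$ is elementary abelian, there is a homomorphism $\chi \colon A \rightarrow \mathbb{F}_2$ which kills $\nu(A)N$ and has $\chi(v)=1$. It is invariant under~$\sigma$. Write $x = x_0 + x_1$ with $x_i$ supported on $\chi^{-1}(i)$. Then $x_1 = \partial x$, where $\partial$ is the derivation of~$kA$ given by $\partial a = \chi(a) a$.

By Theorem~\ref{thm:Jennings}, $kA \cap J^\mu$ is spanned by monomials of weight at least~$\mu$ in a Jennings basis of~$A$. Since $\partial(1+g) = 0$ for $\wt(g) \geq 2j$, it follows that $x_0,x_1 \in J^{\mu-2j}$. Conjugating by~$\sigma$ and using~\eqref{eq:absorb}, we find
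\[
\lambda(x_0 \, \cj{x_1} \, v) = \lambda(x_1 \, \cj{x_0} \, \cj{v}) = \lambda(x_1 \, \cj{x_0} \, v) \, .
\]
So the two mixed terms in $\lambda(x \, \cj{x} \, v)$ cancel. The other two vanish, because $x_i \, \cj{x_i} \, v$ is supported on $\chi^{-1}(1)$.
\medskip

\noindent
\emph{Case 2}: $v \in \nu(A) N$. For $a \in A$, replacing $(\sigma,v,x)$ by $(a^2\sigma, \nu(a)v, a^{-1}x)$ preserves the hypotheses and the element $x \, \cj{x} \, v$. By~\eqref{eq:onto} we may therefore assume that $v = b^2 \nu(b)^{-1}$ for some $b \in A$, so that $\sigma$ inverts~$v$. Then $\eta = v^2 = \sigma^2$ is both fixed and inverted by~$\sigma$, whence $\eta \in E$. Also $\sigma \notin A$: otherwise $v = v^{-1}$, and then $\sigma \in E \leq N$.

Put $y = x \, \cj{x}$, a $\sigma$-invariant element of~$J^{2\mu}$. We first show that $\lambda(y) = 0$. If $\eta \notin \nu(A)$, then $\lambda(y) = \lambda(y\eta) = 0$ by \eqref{eq:absorb} and Lemma~\ref{lem:norm}\,(2). If $\eta = \nu(a)$, then $a\sigma$ is an involution outside~$A$ which acts on~$A$ as $\sigma$ does. Hence
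\[
s - s(A^-) \leq jn + s(A) - s(A^-) \leq jn + \beta/2 < \mu \, .
\]
So $x \widehat{A^-} = 0$ by~\eqref{eq:sum}, and $\lambda(y) = 0$ by Lemma~\ref{lem:norm}\,(1).

It remains to show that $\lambda(yv) = \lambda(y)$. Choose $l \geq 1$ with $2j \leq w/2^l < 4j$. We have $v \in D_{w/2}$ by~\eqref{eq:root}, so $v = g^{2^l}$ for some $g \in A$ by~\eqref{eq:onto}. The element $e = g \, \cj{g}^{-1}$ is inverted by~$\sigma$, and $e^{2^l} = v^2 \in D_w$. Applying~\eqref{eq:root} $l$ times gives $e \in D_{w/2^l}$. Thus $(1+e)^{2^l-1} \in J^{w-4j}$, and so
\[
0 = \lambda \bigl( y \, e^{1-2^{l-1}} (1+e)^{2^l-1} \bigr) = \sum_{i = 1-2^{l-1}}^{2^{l-1}} \lambda(y e^i) \, .
\]
Conjugation by $\sigma$ shows that $\lambda(ye^i) = \lambda(ye^{-i})$. Therefore $\lambda(y) = \lambda(y e^{2^{l-1}})$. As $e^{2^{l-1}} \in vE$, this equals $\lambda(yv)$ by~\eqref{eq:absorb}.
\end{proof}

\noindent
The next proof adapts a classical argument for traces of nilpotent elements in group rings, based on the additivity of $p$th powers modulo commutators; see \cite[Chapter~2]{Passman}.

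\begin{proposition}
\label{prop:upper}
We have $\gen(kG) \leq \gamma + 45 \, n t^{3/4}$.
\end{proposition}

\begin{proof}
If $n > t^{1/4}$ or $w < 4j$, then this follows from $\gen(kG) < t$. So assume that $n \leq t^{1/4}$ and $w \geq 4j$. Put $\delta = 2jn$ and $\rho = \lceil \sqrt{\delta t} \, \rceil$. Let $r$ be the least integer with $2r\rho \geq \gamma + 2\delta + \rho$, and set
\[
\mu = r\rho \, , \qquad m = r(2\rho + \delta) \, .
\]
Then $\mu$ satisfies the hypothesis of Lemma~\ref{lem:key}, and $2\mu - \rho + w \geq t$. From $\delta \leq 4n^2\sqrt{t} \leq 4t$ we get $\delta \leq 2\rho$ and $\rho \leq 3nt^{3/4}$. Also $\gamma \leq t$ by Proposition~\ref{prop:beta}. Hence
\[
m \leq (\gamma + 2\delta + 3\rho) \Bigl( 1 + \frac{\delta}{2\rho} \Bigr) \leq \gamma + 15\rho \, ,
\]
and it suffices to prove that $\gen(kG) \leq m$.
\medskip

\noindent
\emph{Step 1: The algebra~$S$.} The group $\Delta = G/N$ acts on~$A$ by conjugation. Choose representatives $[\sigma] \in G$ for the elements $\sigma \in \Delta$, with $[1] = 1$. By~\eqref{eq:onto} there are elements $\kappa(\sigma,\tau) \in A$ with $[\sigma][\tau] = \kappa(\sigma,\tau)^2 [\sigma\tau]$. We take $\kappa(\sigma,\tau) = 1$ if $\sigma$ or $\tau$ is~$1$. Give $S = \bigoplus_{\sigma \in \Delta} kA \, u_\sigma$ the $k$-bilinear product
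\[
(x u_\sigma)(y u_\tau) = x \, \cj{y} \, \kappa(\sigma,\tau) \, u_{\sigma\tau} \, ,
\]
and set $S^i = \bigoplus_\sigma (kA \cap J^i) u_\sigma$. Then $S^i S^{i'} \subseteq S^{i+i'}$ and $S^t = 0$. The $k$-linear map $\phi \colon S \rightarrow R$ given by $\phi(a u_\sigma) = a^2 [\sigma]$ for $a \in A$ is multiplicative and surjective. We need three further properties.
\begin{enumerate}
\item[(a)]
$\ker \phi \subseteq S^w$.
\item[(b)]
Any two bracketings of a product of elements of $S^{i_1},\ldots,S^{i_u}$ agree modulo $S^{i_1 + \cdots + i_u + w}$. The same then holds for matrices.
\item[(c)]
$J^{2\rho+\delta} \subseteq \phi(S^\rho)$.
\end{enumerate}
Property (a) holds because the kernel of $kA \rightarrow kN$ is generated by the $\eta - 1$ with $\eta \in E$. For~(b), the elements $\kappa(\sigma,\tau)\kappa(\sigma\tau,\tau')$ and $\cj{\kappa(\tau,\tau')} \kappa(\sigma,\tau\tau')$ have the same square, as $G$ is associative. So they differ by an element of $E \subseteq 1 + J^w$. For~(c), consider a monomial of weight at least $2\rho+\delta$ as in Theorem~\ref{thm:Jennings}. Its factors $1+g$ with $g \notin N$ have total weight at most~$\delta$, and their product lies in $R = \phi(S^0)$. By~\eqref{eq:onto}, each remaining factor $1+g$ equals $\phi((1+a)u_1)$ for some $a \in A$ with $\wt(a) \geq \wt(g)/2$.
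\medskip

\noindent
\emph{Step 2: A matrix with square zero.} Suppose that $\gen(kG) > m$. Take the matrices of Lemma~\ref{lem:data}, and multiply the $f_i$, and likewise the~$g_i$, in $r$ consecutive blocks of length $2\rho+\delta$. After renumbering, we have matrices $f_1,\ldots,f_r,g_1,\ldots,g_r$ over $J^{2\rho+\delta}$ with
\[
f_i d_{i-1} = d_i g_i \, , \qquad d_0 h d_r = 0 \, , \qquad T(d_0 h f_r \cdots f_1) \neq 0 \, .
\]
Choose lifts $\tilde{d}_i, \tilde{h}$ over~$S$ and, using~(c), lifts $\tilde{f}_i, \tilde{g}_i$ over~$S^\rho$. Let $Z$ be the product $\tilde{d}_0 \tilde{h} \tilde{f}_r \cdots \tilde{f}_1$ with any bracketing. Its entries lie in~$S^\mu$. We claim that
\begin{align*}
Z^2 & = \tilde{d}_0 \tilde{h} \, \tilde{f}_r \cdots \tilde{f}_1 \, \tilde{d}_0 \tilde{h} \, \tilde{f}_r \cdots \tilde{f}_1 \\
& = \tilde{d}_0 \tilde{h} \tilde{d}_r \, \tilde{g}_r \cdots \tilde{g}_1 \, \tilde{h} \, \tilde{f}_r \cdots \tilde{f}_1 = 0 \, .
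\end{align*}
Indeed, all products involved have $2r$ factors over~$S^\rho$, so by~(b) their bracketing is irrelevant. By~(a), replacing $\tilde{f}_i \tilde{d}_{i-1}$ with $\tilde{d}_i \tilde{g}_i$ alters such a product by a matrix over $S^{2\mu-\rho+w} = 0$. Lastly, $\tilde{d}_0 \tilde{h} \tilde{d}_r$ has entries in~$S^w$, and $S^{2\mu+w} = 0$.
\medskip

\noindent
\emph{Step 3: Squaring the trace.} Define $\tilde{\lambda} \colon S \rightarrow k$ by $\tilde{\lambda}(\sum_\sigma x_\sigma u_\sigma) = \lambda(x_1)$. For $x,y \in kA \cap J^\mu$ we have
\begin{align*}
\tilde{\lambda}(x u_\sigma \cdot y u_{\sigma^{-1}}) & = \lambda \bigl( x \, \cj{y} \, \kappa(\sigma,\sigma^{-1}) \bigr) \, , \\
\tilde{\lambda}(y u_{\sigma^{-1}} \cdot x u_\sigma) & = \lambda \bigl( x \, \cj{y} \; \cj{\kappa(\sigma^{-1},\sigma)} \bigr) \, .
\end{align*}
The elements $\kappa(\sigma,\sigma^{-1})$ and $\cj{\kappa(\sigma^{-1},\sigma)}$ both square to $[\sigma][\sigma^{-1}]$, so these two values agree by~\eqref{eq:absorb}. Hence $\tilde{\lambda}(\xi\xi') = \tilde{\lambda}(\xi'\xi)$ for all $\xi,\xi' \in S^\mu$. Write $\tr Z = \sum_\sigma x_\sigma u_\sigma$. In characteristic two, this symmetry gives
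\[
0 = \tilde{\lambda} \bigl( \tr (Z^2) \bigr) = \tilde{\lambda} \bigl( (\tr Z)^2 \bigr) = \sum_{\sigma \in \Delta, \; \sigma^2 = 1} \lambda \bigl( x_\sigma \, \cj{x_\sigma} \, \kappa(\sigma,\sigma) \bigr) \, .
\]
For $\sigma$ of order two we have $\kappa(\sigma,\sigma)^2 = [\sigma]^2$, so the corresponding term vanishes by Lemma~\ref{lem:key}. Therefore $\lambda(x_1^2) = 0$. But $\lambda(x_1^2)$ is the square of the sum of the coefficients of~$x_1$ over~$E$, and this sum is
\[
\lambda(\phi(\tr Z)) = T(d_0 h f_r \cdots f_1) \neq 0 \, .
\]
This contradiction shows that $\gen(kG) \leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All implied constants below are absolute. By Proposition~\ref{prop:beta} we have $t-w \leq \gamma \leq t$. So if $w \leq t^{15/16}$, the inequalities follow from Theorem~\ref{thm:allp} and $\gen(kG) < t$.

Suppose that $w > t^{15/16}$. Let $B$ be a maximal abelian normal subgroup of~$G$, and $r$ its rank. Then $rw \leq s$, so $r \leq t^{1/16}$. Since $D_t = 1$, the exponent of~$G$ is less than~$2t$, and $\lvert B \rvert \leq (2t)^r$. As $B$ is its own centraliser, $\lvert G : B \rvert \leq \lvert \operatorname{Aut} B \rvert \leq \lvert B \rvert^r$. Hence
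\[
n \leq r(r+1) \log_2(2t) = O(t^{1/8} \log t) \, .
\]
Theorem~\ref{thm:allp} and Proposition~\ref{prop:beta} give $\gn(kG) \geq \gamma - O(t^{5/6} + n^2 \sqrt{t})$, and Proposition~\ref{prop:upper} gives $\gen(kG) \leq \gamma + O(nt^{3/4})$. Both error terms are $O(t^{15/16})$.

The last assertion of the theorem follows because $\gn(kG) \geq t/2$ by~\eqref{eq:CW}, and $t > \log_2 \lvert G \rvert$.
\end{proof}

\end{document}
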